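\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}

\newcommand\R{{\mathbb{R}}}
\newcommand\C{{\mathbb{C}}}
\newcommand\I{{\mathbf{1}}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\E{{\mathbf{E}}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\eps{{\varepsilon}}
\newcommand\tr{\operatorname{trace}}
\newcommand\smin{\sigma_{\min}}
\newcommand\smax{\sigma_{\max}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Weighted projections, incoherent random vectors and the conditioning of random tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the weighted projections of a random unit vector onto the eigenvectors of a sample covariance matrix are concentrated, provided that the vector is isotropic and nearly orthogonal to an independent copy of itself. From this we obtain
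\begin{itemize}
\item The Bai--Yin limits for every matrix with independent, identically distributed columns of this kind.
\item A resolution of Vershynin's conjecture that $(1-\eps)n^d$ random tensors of degree $d=O(n)$ are well conditioned. For entries distributed as $\xi$, the conjecture is true if and only if $\log|\xi|$ has finite moments of all orders. For gaussian and $\pm1$ entries, the degree can be arbitrary.
\item The asymptotic value of the extreme singular values for $\pm1$ tensors of every degree, and for symmetric $\pm1$ tensors almost up to the degree at which repeated columns appear.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Weighted projection of a random vector}

When a column is added to a matrix, the change in the spectrum is governed by the projections of the new column onto the old singular vectors, with weights that depend on the old singular values. Vu and Wang isolated the following estimate for such sums, and used it to study the eigenvalues and eigenvectors of Wigner and covariance matrices.

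\begin{lemma}[Weighted projection lemma, \cite{VW}]\label{lem:VW}
Let $X\in\C^N$ have independent coordinates with mean $0$ and variance $1$, bounded by $K$. For any fixed orthonormal vectors $u_j$, any weights $c_j\in[0,1]$ and any $t>0$,
$$\P\Big(\Big|\big(\textstyle\sum_j c_j|u_j^*X|^2\big)^{1/2}-\big(\sum_j c_j\big)^{1/2}\Big|\ge t\Big)\le C\exp(-ct^2/K^2).$$
\end{lemma}

Our goal is to apply this method to a simple random tensor $X=x_1\otimes\dots\otimes x_d$, where $x_k\in\R^n$ and $N=n^d$. To control about $N$ columns, one needs a failure probability $o(1/N)$ for each of them. In high degree, no lemma that holds for every fixed basis can provide this. Indeed, let the $x_k$ be random $\pm1$ vectors and let $e=(1,\dots,1)$. The subspace $e^\perp\otimes\R^{n^{d-1}}$ has dimension $(1-1/n)N$, but the projection of $X$ onto it vanishes with probability $2^{1-n}$. This exceeds $1/N$ once $d\ge n/\log_2 n$.

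The bases that occur in applications are not arbitrary, since they are generated by the other columns. We prove a weighted projection lemma for these bases, in which the other columns supply the concentration.

\medskip
{\bf Notation.} Asymptotic notation refers to $N\to\infty$ unless stated otherwise. The constants $C,c>0$ may change from line to line and may depend on parameters declared to be fixed. We write $\|\cdot\|$ for the Euclidean and operator norms. For an $N\times m$ matrix, $\smax$ and $\smin$ are the largest and the smallest of its $\min(m,N)$ singular values.

\subsection{A projection lemma for incoherent vectors}

A random unit vector $v\in\C^N$ is {\it isotropic} if $\E vv^*=I/N$. Let $v'$ be an independent copy of $v$, and put
$$\alpha:=(\log N)^{-120},\qquad p(v):=\P(|v^*v'|>\alpha).$$
We call $v$ {\it incoherent} if it is isotropic and $p(v)\le\alpha^3N^{-2}$. The exponent $120$ has not been optimized. By Markov's inequality, an isotropic $v$ is incoherent for large $N$ whenever
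\begin{equation}\label{eq:criterion}
\E|v^*v'|^q\le N^{-2-c}\qquad\text{for some fixed } q,c>0 .
\end{equation}

{\it Examples of incoherent vectors}
\begin{itemize}
\item Any isotropic unit vector with $\E|w^*v|^q=O(N^{-q/2})$ uniformly over unit vectors $w$, for a fixed $q>4$.
\item Normalized tensor products of independent gaussian or $\pm1$ vectors, with any number of factors (see Theorem \ref{thm:sharp}).
\item The normalized vector of degree $d$ monomials of a random point of $\{\pm1\}^n$, for $d\le n/10$ (again see Theorem \ref{thm:sharp}).
\end{itemize}

Let $v_1,v_2,\dots$ be independent copies of $v$. Set $A_k:=\sum_{i\le k}v_iv_i^*$, with eigenvalues $\lambda_j(A_k)$ and orthonormal eigenvectors $u_j(A_k)$. For $y\ge0$, let $\mu_y$ be the Marchenko--Pastur law of mean $y$. It has an atom of mass $(1-y)_+$ at $0$ and the density
$$\frac{\sqrt{(y_+-x)(x-y_-)}}{2\pi x}\quad\text{on }[y_-,y_+],\qquad y_\pm:=(1\pm\sqrt y)^2 .$$

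\begin{lemma}[Weighted projections of incoherent vectors]\label{lem:main}
Fix $y_0\ge1$. Let $v$ be incoherent and $m\le y_0N$. With probability at least $1-\binom m2p(v)-N^{-\omega(1)}$, the bound
$$\Big|\sum_{j=1}^N\varphi(\lambda_j(A_k))\,|u_j(A_k)^*v_{k+1}|^2-\int\varphi\,d\mu_{k/N}\Big|\le(\log N)^{-3/2}$$
holds simultaneously for all $0\le k<m$ and all $1$-Lipschitz functions $\varphi:\R\to[-1,1]$.
\end{lemma}

\subsection{Extreme singular values}

Bai and Yin \cite{BY} found the limits of the extreme singular values of a matrix with iid entries. Our first application shows that no independence is needed inside a column.

\begin{theorem}[Bai--Yin law for incoherent columns]\label{thm:BY}
Fix $y_0\ge1$ and $\delta>0$. Let $v$ be incoherent, let $V$ be the matrix with columns $v_1,\dots,v_m$, and assume $y:=m/N\le y_0$. With probability at least $1-m^2p(v)-N^{-\omega(1)}=1-o(1)$,
$$\big|\smax(V)-(1+\sqrt y)\big|\le\delta\qquad\text{and}\qquad\big|\smin(V)-|1-\sqrt y|\big|\le\delta .$$
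\end{theorem}

\subsection{Conditioning of random tensors}

Let $x_1,\dots,x_d\in\R^n$ be random vectors whose $nd$ entries are independent, with mean $0$ and variance $1$. Let $X_1,\dots,X_m$ be independent copies of $X=x_1\otimes\dots\otimes x_d$, and let $M$ be the $N\times m$ matrix with these columns, where $N=n^d$. The following question comes from the analysis of tensor decomposition algorithms \cite{BCMV,Anari}.

\vskip2mm
\centerline{\it How large is $\smin(M)$ when $m=(1-\eps)n^d$?}
\vskip2mm

For sub-gaussian entries, Vershynin \cite{Ver} proved that $\smin(M)\ge\sqrt\eps/2$ with high probability if $d=o(\sqrt{n/\log n})$. He conjectured that the tensors remain well conditioned for all $d=O(n)$. He also asked whether the bound can be raised to order $\eps n^{d/2}$, whether the sub-gaussian assumption can be relaxed, and what happens for symmetric tensors.

One always has $\smin(M)\le\min_i\|X_i\|$ when $m\le N$. For fixed $\eps$ and $d=O(n)$, this trivial bound turns out to give the correct order.

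\begin{theorem}[Conditioning of random tensors I]\label{thm:tensor1}
Fix $K,\delta>0$, and assume that all entries have sixth moment at most $K$. There are $n_0$ and $C$, depending only on $K$, such that for all $n\ge n_0$, $d\ge1$ and $m\le N$, with probability $1-O(N^{-1/3})$,
$$\smin(M)\ge e^{-Cd/n}\Big(1-\sqrt{m/N}-\delta\Big)\min_{i\le m}\|X_i\| .$$
\end{theorem}

For sub-gaussian entries and $d=o(\sqrt{n/\log n})$, all columns have length $(1+o(1))n^{d/2}$ with high probability, by \cite[Theorem 1.4]{Ver} and the union bound. In that range, Theorem \ref{thm:tensor1} improves $\sqrt\eps/2$ to $\eps n^{d/2}/3$. In general, it reduces the conjecture to a question about the shortest column, which has a complete answer.

\begin{theorem}[Conditioning of random tensors II]\label{thm:tensor2}
Let the entries be iid copies of a fixed random variable $\xi$ with mean $0$, variance $1$ and finite sixth moment. Fix $\eps,\delta\in(0,1)$, put $m=\lfloor(1-\eps)n^d\rfloor$, and let $n\to\infty$.
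\begin{enumerate}
\item[(i)] If $\E\big|\log|\xi|\big|^q<\infty$ for every $q>0$, then for any $d=O(n)$ we have $\smin(M)\ge n^{(1/2-\delta)d}$ with probability $1-o(1)$.
\item[(ii)] If $\E|\xi|^{-a}<\infty$ for some $a>0$, the same holds with no restriction on $d$.
\item[(iii)] If the assumption in {\rm(i)} fails, there is an integer $L$ such that, for $d=Ln$ and along a subsequence of $n$, we have $\smin(M)=o(1)$ with probability $1-o(1)$.
\end{enumerate}
\end{theorem}

Part (ii) covers $\pm1$ entries and entries with a bounded density. Part (iii) covers entries with an atom at $0$, so the conjecture does not hold for every sub-gaussian law.

\subsection{Sharp constants and symmetric tensors}

In the following models, we can determine both ends of the spectrum.

\begin{theorem}[Bai--Yin law for tensors]\label{thm:sharp}
The following vectors are incoherent once their dimension $N$ exceeds an absolute constant. In particular, Theorem \ref{thm:BY} applies to them.
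\begin{enumerate}
\item[(a)] The tensor product of $d\ge1$ independent uniform points of $n^{-1/2}\{\pm1\}^n$, for any $n\ge7$.
\item[(b)] The tensor product of $d\ge1$ independent uniform points of the unit sphere of $\R^n$ or $\C^n$, for any $n\ge2$.
\item[(c)] The vector $N^{-1/2}(\prod_{i\in S}\xi_i)_S$, where $\xi_1,\dots,\xi_n$ are independent uniform signs and $S$ runs over the subsets of $\{1,\dots,n\}$ of size exactly $d$, or over those of size at most $d$. Here we assume $1\le d\le n/2$ and $N\le2^{n/2-C\log^2n}$, for an absolute constant $C$.
\end{enumerate}
\end{theorem}

For instance, $(1-\eps)n^d$ random $\pm1$ tensors satisfy
$$\smin(M)=\big(1-\sqrt{1-\eps}+o(1)\big)\,n^{d/2}$$
with high probability, however the degree grows. One can even keep $n\ge7$ fixed and let $d\to\infty$.

The ranges in (a) and (c) are essentially the largest possible. If $2\le n\le6$ in (a), or $N/2^{n/2}\to\infty$ in (c), the vector takes only $o(N^2)$ values up to sign. Two of the $(1-\eps)N$ columns are then parallel with high probability.

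Our results concern fixed $\eps$, and we leave the following question open.

\begin{problem}
For $\pm1$ tensors of unbounded degree, how fast can $\eps$ tend to $0$ while $\smin(M)$ remains of order $\eps n^{d/2}$?
\end{problem}

{\it Structure of the paper.} Section \ref{sec:lemma} contains the proof of Lemma \ref{lem:main}. We deduce Theorem \ref{thm:BY} in Section \ref{sec:BY}. Section \ref{sec:tensor} treats random tensors and ends with a comparison to the literature.

\section{Proof of Lemma \ref{lem:main}}\label{sec:lemma}

We begin by showing that incoherence controls the projection onto every line. The argument is the one behind the Johnson bound for codes.

\begin{lemma}\label{lem:fourth}
If $v$ is incoherent, then $\E|w^*v|^4\le3\alpha/N$ for every unit vector $w$.
\end{lemma}

\begin{proof}
Let $B$ be the event $|w^*v|^2>2\alpha$. Choose a phase $\zeta=\zeta(v)$ with $\zeta w^*v=|w^*v|$, and put $g:=\E(\zeta v\I_B)$. Writing $\|g\|^2$ as an expectation over two independent copies of $v$, we get
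$$2\alpha\P(B)^2\le|w^*g|^2\le\|g\|^2\le\alpha\P(B)^2+p(v).$$
Hence $\P(B)\le\alpha/N$, and $\E|w^*v|^4\le2\alpha\E|w^*v|^2+\P(B)\le3\alpha/N$.
\end{proof}

We need two standard facts. First, the Stieltjes transform $s=s_y(z):=\int(x-z)^{-1}d\mu_y(x)$ satisfies
\begin{equation}\label{eq:MP}
z=-\frac1s+\frac y{1+s}\qquad(\Im z>0).
\end{equation}
The second is Freedman's inequality \cite{Fr}. If a real martingale starts at $0$, has increments bounded by $b$, and its conditional variances sum to at most $\sigma^2$, then its final value exceeds $t$ in modulus with probability at most $2\exp(-t^2/(2\sigma^2+2bt))$.

Set $\eta:=(\log N)^{-2}$, so that $\alpha=\eta^{60}$, and set $R:=(1+\sqrt{y_0})^2+2$. Let $\mathcal I$ be the event that $|v_i^*v_j|\le\alpha$ for all $i<j\le m$. It fails with probability at most $\binom m2p(v)$. The main step is to treat the weights $(\lambda-z)^{-1}$.

\begin{lemma}\label{lem:resolvent}
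Let $0\le k_*<m$, $|\Re z|\le R$ and $\Im z=\eta$. The probability that $\mathcal I$ holds and
$$\big|v_{k_*+1}^*(A_{k_*}-z)^{-1}v_{k_*+1}-s_{k_*/N}(z)\big|>\eta^{14}$$
is $N^{-\omega(1)}$, uniformly in $k_*$ and $z$.
\end{lemma}

\begin{proof}
We add the vectors one at a time, and move the spectral parameter so that the Stieltjes transform of the limiting law stays constant. This use of characteristics goes back to Marchenko and Pastur \cite{MP}; see \cite{vSW} for its use in local laws.

Put $s:=s_{k_*/N}(z)$. Since the law $\mu_{k_*/N}$ is supported in $[0,R]$, we have $c\eta\le\Im s\le|s|\le\eta^{-1}$. In particular, $|1+s|\ge c\eta$. For $0\le k\le k_*$, define
$$h:=\frac1{N(1+s)},\qquad z_k:=-\frac1s+kh,\qquad\eta_k:=\Im z_k,\qquad G_k:=(A_k-z_k)^{-1}.$$
Then $G_0=sI$, and $z_{k_*}=z$ by \eqref{eq:MP}. Moreover,
\begin{equation}\label{eq:eta}
\eta_k-\eta_{k+1}=\frac{\Im s}{N|1+s|^2}>0,
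\end{equation}
so $\eta\le\eta_k\le\eta_0\le C/\eta$ and $\|G_k\|\le\eta^{-1}$. Let $\delta_k:=\eta^{23}(\eta_0/\eta_k)^4$. Then $\eta^{23}\le\delta_k\le C\eta^{15}$, and
\begin{equation}\label{eq:delta}
\delta_{k+1}-\delta_k\ge4\delta_k\frac{\eta_k-\eta_{k+1}}{\eta_k}.
\end{equation}
We will show that on $\mathcal I$, apart from an event of probability $N^{-\omega(1)}$, the following holds for all $k\le k_*$:
\begin{equation}\label{eq:induction}
|v_i^*(G_k-sI)v_j|\le\delta_k\qquad\text{for all }i,j\in\{k+1,\dots,m\}.
\end{equation}
The case $k=k_*$, $i=j=k_*+1$ implies the lemma.

\medskip
{\it The exceptional event.} Consider $l\le k_*$ and $i,j\in\{l+1,\dots,m\}$, possibly equal. For $k<l$, put
$$a_k:=v_i^*G_kv_{k+1},\qquad b_k:=v_{k+1}^*G_kv_j,\qquad S_k:=|a_k|^2+|b_k|^2 .$$
Let $\E_k$ denote expectation conditioned on $v_1,\dots,v_k,v_i,v_j$. The vector $v_{k+1}$ is independent of these. By isotropy and the identity $G_k^*G_k=G_kG_k^*=\eta_k^{-1}\Im G_k$,
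\begin{equation}\label{eq:means}
\E_k(a_kb_k)=\frac{v_i^*G_k^2v_j}N,\qquad\E_kS_k=\frac{\Im(v_i^*G_kv_i)+\Im(v_j^*G_kv_j)}{N\eta_k}.
\end{equation}
Lemma \ref{lem:fourth} gives $\E_kS_k^2\le12\alpha\eta^{-4}/N=12\eta^{56}/N$.

Let $\zeta_k$ stand for either of the sequences $a_kb_k$ and $\delta_kS_k$, so that $|\zeta_k|\le S_k$. Put $\zeta_k':=\zeta_k\I_{S_k\le2\eta^{28}}$. Then
$$\E_k|\zeta_k-\zeta_k'|\le\frac{\E_kS_k^2}{2\eta^{28}}\le\frac{6\eta^{28}}N.$$
The martingale $\sum_k(\zeta_k'-\E_k\zeta_k')$ has increments bounded by $4\eta^{28}$ and total conditional variance at most $12y_0\eta^{56}$. By Freedman's inequality for its real and imaginary parts, it exceeds $\eta^{27}$ in modulus with probability at most $4e^{-c/\eta}=N^{-\omega(1)}$. We discard these events for all $O(N^3)$ choices of $l,i,j$ and for both sequences. On what remains,
\begin{equation}\label{eq:mart}
\max_{k<l}S_k\le2\eta^{28}\quad\Longrightarrow\quad\Big|\sum_{k<l}(\zeta_k-\E_k\zeta_k)\Big|\le2\eta^{27}.
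\end{equation}

\medskip
{\it The induction.} The rest of the proof is deterministic. The bound \eqref{eq:induction} is trivial for $k=0$. Assume it for all $k<l$, and fix $i,j>l$. On $\mathcal I$, for $k<l$ we have
$$|a_k|,|b_k|\le|s|\alpha+\delta_k\le\eta^{14},$$
so \eqref{eq:mart} applies. The number $Q_k:=v_{k+1}^*G_kv_{k+1}$ satisfies $|Q_k-s|\le\delta_k=o(|1+s|)$.

Let $\tilde G:=(A_{k+1}-z_k)^{-1}$. The Sherman--Morrison formula and the resolvent identity give
$$\tilde G-G_k=-\frac{G_kv_{k+1}v_{k+1}^*G_k}{1+Q_k},\qquad G_{k+1}-\tilde G=hG_{k+1}\tilde G .$$
We expand
$$G_{k+1}\tilde G=G_k^2+hG_{k+1}\tilde G^2+(\tilde G-G_k)\tilde G+G_k(\tilde G-G_k)$$
and use $|h|\le C/(N\eta)$ to obtain
$$v_i^*(G_{k+1}-G_k)v_j=-\frac{a_kb_k}{1+Q_k}+h\,v_i^*G_k^2v_j+O\Big(\eta^{-5}\big(N^{-2}+N^{-1}\sqrt{S_k}\big)\Big).$$
By \eqref{eq:means}, the middle term is $\E_k(a_kb_k)/(1+s)$. Replacing $Q_k$ by $s$ in the first term costs at most $(\frac12+o(1))\delta_kS_k/|1+s|^2$. In the last term we use $N^{-1}\sqrt{S_k}\le N^{-3/2}+N^{-1/2}S_k$, and note that $\eta^{-5}N^{-1/2}=o(\delta_k/|1+s|^2)$. Altogether,
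$$\Big|v_i^*(G_{k+1}-G_k)v_j+\frac{a_kb_k-\E_k(a_kb_k)}{1+s}\Big|\le\frac{\delta_kS_k}{|1+s|^2}+O(\eta^{-5}N^{-3/2}).$$
Summing over $k<l$ and applying \eqref{eq:mart} to both sequences, we get
$$|v_i^*(G_l-sI)v_j|\le\sum_{k<l}\frac{\delta_k\E_kS_k}{|1+s|^2}+O(\eta^{25}).$$
Since $\delta_k\le\Im s$, the induction hypothesis and \eqref{eq:means} give $\E_kS_k\le4\Im s/(N\eta_k)$. By \eqref{eq:eta} and \eqref{eq:delta}, the sum is therefore at most $\delta_l-\delta_0$. As $\delta_0=\eta^{23}$ dominates the error term, \eqref{eq:induction} holds for $k=l$.
\end{proof}

{\it Proof of Lemma \ref{lem:main}.} Apply Lemma \ref{lem:resolvent} to every $k_*<m$ and to a grid of values of $\Re z$ with spacing at most $1/N$. Both terms in that lemma are $\eta^{-2}$-Lipschitz in $\Re z$. Hence, with the required probability, the following holds for every $k<m$. The probability measures
\begin{equation}\label{eq:nu}
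\nu_k:=\sum_j|u_j(A_k)^*v_{k+1}|^2\,\delta_{\lambda_j(A_k)}
\end{equation}
and $\mu_{k/N}$ have Stieltjes transforms that differ by at most $2\eta^{14}$ on the segment $|\Re z|\le R$, $\Im z=\eta$.

Suppose first that $\varphi$ is bounded by $1$, is $2$-Lipschitz, and is supported in $[-R,R]$. Let $P_\eta(x)=\eta/(\pi(x^2+\eta^2))$. Then $\|\varphi-\varphi*P_\eta\|_\infty=O(\eta\log\eta^{-1})$. The integral of $\varphi*P_\eta$ against a measure with Stieltjes transform $s$ equals $\pi^{-1}\int\varphi(x)\Im s(x+\sqrt{-1}\eta)\,dx$. It follows that
$$\int\varphi\,d(\nu_k-\mu_{k/N})=O(\eta\log\eta^{-1})=o\big((\log N)^{-3/2}\big).$$
For general $\varphi$, take a $1$-Lipschitz cutoff $0\le\chi\le1$ which equals $1$ on $[1-R,R-1]$ and vanishes outside $[-R,R]$. Apply the estimate to $\chi\varphi$ and to $\chi$. The second application bounds $\int(1-\chi)\,d\nu_k$, and the lemma follows. \qed

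\section{Extreme singular values}\label{sec:BY}

Lemma \ref{lem:main} does not by itself exclude a few eigenvalues outside the support of $\mu_y$. To exclude them we use a moving barrier, as in \cite{BSS,SV,CT}, but with the trace exponential of Ahlswede and Winter \cite{AW} as the potential.

\subsection{Preparation}

Let $B$ be Hermitian and let $g$ be a vector. By interlacing, the number of eigenvalues above $x$ increases by $0$ or $1$ when $B$ is replaced by $B+gg^*$. The sign of $\det(B+gg^*-x)/\det(B-x)=1+g^*(B-x)^{-1}g$ tells us which. Hence, for real $\beta$,
\begin{equation}\label{eq:shift}
\tr e^{\beta(B+gg^*)}-\tr e^{\beta B}=\beta\int_\R e^{\beta x}\,\I\{1+g^*(B-x)^{-1}g<0\}\,dx .
\end{equation}
Similarly, let $\Gamma_k=(v_i^*v_j)_{i,j\le k}$ be the Gram matrix, which has the same nonzero eigenvalues as $A_k$. The number of eigenvalues below $x$ increases by $0$ or $1$ from $\Gamma_k$ to $\Gamma_{k+1}$, according to the sign of the Schur complement of $\Gamma_k-x$ in $\Gamma_{k+1}-x$. Hence, for $\beta<0$,
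\begin{equation}\label{eq:shift2}
\tr e^{\beta\Gamma_{k+1}}-\tr e^{\beta\Gamma_k}=|\beta|\int_\R e^{\beta x}\,\I\{1-x-v_{k+1}^*A_k(A_k-x)^{-1}v_{k+1}<0\}\,dx .
\end{equation}

\begin{lemma}\label{lem:level}
Let $\lambda_j\in\R$ and $a_j\ge0$ be finitely many numbers. Put $\rho:=\sum_ja_j$ and $\Omega:=\{x:\sum_ja_j/(x-\lambda_j)>1\}$. If $\beta\in\R$ and $|\beta|\rho\le1$, then
$$\beta\int_\Omega e^{\beta x}\,dx\le(\beta+\beta^2\rho)\sum_ja_je^{\beta\lambda_j}.$$
\end{lemma}

\begin{proof}
We may assume $\rho>0$. Apply \eqref{eq:shift} with $B=\operatorname{diag}(\lambda_j)$ and $g=(\sqrt{a_j})_j$. By the Golden--Thompson inequality,
$$\tr e^{\beta(B+gg^*)}\le\tr\big(e^{\beta B}e^{\beta gg^*}\big)=\tr e^{\beta B}+\frac{e^{\beta\rho}-1}\rho\,g^*e^{\beta B}g .$$
Now use $e^t-1\le t+t^2$ for $|t|\le1$.
\end{proof}

We also need the values of $s_y$ on the real line. For $y>0$, the map $r\mapsto1+y-r-y/r$ sends $\{|r|>\sqrt y\}$ conformally onto $\C\setminus[y_-,y_+]$. In this coordinate, $1/(r-1)$ is the solution of \eqref{eq:MP} that behaves like $-1/z$ at infinity. Thus
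\begin{equation}\label{eq:real}
s_y(1+y-r-y/r)=\frac1{r-1}\qquad(|r|>\sqrt y,\ r\ne1).
\end{equation}
This is also true for $y=0$.

\subsection{Proof of Theorem \ref{thm:BY}}

Let $\mathcal G$ be the event in Lemma \ref{lem:main}, applied to $m+1$ vectors. It has probability at least $1-m^2p(v)-N^{-\omega(1)}$. Fix $0<\eps<1/2$. We will show that on $\mathcal G$, apart from an event of probability $N^{-\omega(1)}$,
\begin{equation}\label{eq:outer}
\smax(V)^2\le y_++2\eps\qquad\text{and}\qquad\smin(V)^2\ge y_--2\eps .
\end{equation}
The second bound is trivial if $|1-\sqrt y|\le2\eps$. This leaves three cases, in each of which we take $|\beta|=(\log N)^{5/4}$.
\begin{enumerate}
\item[(A)] The bound on $\smax$. Take $r=-\sqrt y-\eps$, $\beta>0$ and $\Phi_k=\tr e^{\beta A_k}$.
\item[(B)] The bound on $\smin$ when $\sqrt y>1+2\eps$. Take $r=\sqrt y+\eps$, $\beta<0$ and $\Phi_k=\tr e^{\beta A_k}$.
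\item[(C)] The bound on $\smin$ when $\sqrt y<1-2\eps$. Take $r=\sqrt y+\eps$, $\beta<0$ and $\Phi_k=\tr e^{\beta\Gamma_k}$, with $\Phi_0=0$.
\end{enumerate}

\medskip
{\it The barrier.} Put $\theta:=1-1/r$, and for $0\le k\le m$ put
$$t_k:=1-r+\theta k/N=(1-r)\Big(1-\frac k{Nr}\Big).$$
Both $|\theta|$ and $1/|\theta|$ are bounded in terms of $\eps$ and $y_0$. We have $\theta>0$ in cases (A) and (B), and $\theta<0$ in case (C). By \eqref{eq:real},
\begin{equation}\label{eq:speed}
1+s_{k/N}(t_k)=1/\theta .
\end{equation}
The point $t_k$ lies to the right of the interval $[(1-\sqrt{k/N})^2,(1+\sqrt{k/N})^2]$ in case (A), and to its left in the other cases. Its distance from this interval is $(|r|-\sqrt{k/N})^2/|r|$. This is always at least $\eps^2/|r|$, and it is at most $\eps$ for $k=m$.

In case (B), we have $t_k\le-(r-1)^2/r$ whenever $\mu_{k/N}$ has an atom at $0$. In case (C), we have $t_k\ge(1-r)^2\ge\eps^2$. So in all cases $t_k$ stays at distance at least $c_0=c_0(\eps,y_0)>0$ from the support of $\mu_{k/N}$.

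\medskip
{\it One step.} Fix a small constant $0<\gamma<c_0/3$. Assume that $\mathcal G$ holds, take $k<m$, and write $\lambda_j=\lambda_j(A_k)$ and $w_j=|u_j(A_k)^*v_{k+1}|^2$. Let $J$ be the set of $j$ with $\lambda_j>t_k-\gamma$ in case (A), and with $\lambda_j<t_k+\gamma$ in cases (B) and (C).

Let $U$ be the $\gamma$-neighborhood of the support of $\mu_{k/N}$. Lemma \ref{lem:main}, applied to the truncated distance from this support, shows that the measure $\nu_k$ in \eqref{eq:nu} has mass $O((\log N)^{-3/2})$ outside $U$. Consequently,
\begin{equation}\label{eq:psi}
\sum_j\psi(\lambda_j)w_j=\int\psi\,d\mu_{k/N}+o(1/|\beta|)
\end{equation}
for every $\psi$ which is $O(1)$ on $[0,\infty)$ and $O(1)$-Lipschitz on $U$. To see this, apply the lemma to a bounded Lipschitz extension of $\psi|_U$.

In cases (A) and (B), consider $F(x):=1+\sum_{j\notin J}w_j/(\lambda_j-x)$. By \eqref{eq:speed} and \eqref{eq:psi},
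$$F(t_k)=1/\theta+o(1),\qquad\sum_{j\in J}w_j=o(1/|\beta|).$$
Put $a_j:=w_j/F(t_k)$ for $j\in J$, and let $\Omega$ be the corresponding set in Lemma \ref{lem:level}. The indicator in \eqref{eq:shift} is that of the set
$$\Omega':=\Big\{x:\sum_{j\in J}\frac{w_j}{x-\lambda_j}>F(x)\Big\}.$$
In case (A), $F$ increases on $[t_k,\infty)$, so $\Omega'\subset\Omega\cup(-\infty,t_k]$. In case (B), $F$ increases on $(-\infty,t_k]$, so $\Omega'\supset\Omega\setminus[t_k,\infty)$. Taking the sign of $\beta$ into account, in both cases we get
$$\Phi_{k+1}-\Phi_k\le e^{\beta t_k}+\beta\int_\Omega e^{\beta x}dx\le e^{\beta t_k}+\big(\beta\theta+o(|\beta|)\big)\sum_{j\in J}w_je^{\beta\lambda_j}.$$

In case (C), consider instead $F(x):=1-x-\sum_{j\notin J}\lambda_jw_j/(\lambda_j-x)$. The factor $\lambda_j$ removes the contribution of the atom of $\mu_{k/N}$. So \eqref{eq:speed} and \eqref{eq:psi} give
$$F(t_k)=-t_k\big(1+s_{k/N}(t_k)\big)+o(1)=t_k/|\theta|+o(1),\qquad\sum_{j\in J}\lambda_jw_j=o(1/|\beta|).$$
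Put $a_j:=\lambda_jw_j/F(t_k)$ for $j\in J$. The function $F$ decreases on $(-\infty,t_k]$. Hence, for $x<t_k$, the indicator in \eqref{eq:shift2} vanishes unless $\sum_{j\in J}a_j/(\lambda_j-x)>1$. Lemma \ref{lem:level}, applied to the points $-\lambda_j$ with the parameter $|\beta|$, yields
$$\Phi_{k+1}-\Phi_k\le e^{\beta t_k}+(1+o(1))|\beta|\sum_{j\in J}a_je^{\beta\lambda_j}.$$
Here $a_j=0$ if $\lambda_j=0$, and $a_j\le(|\theta|+\gamma|\theta|/t_k+o(1))w_j$ for all $j\in J$. Note also that $|\beta||\theta|=\beta\theta$ in this case.

We now put the three estimates in a common form. Let $q:=\beta\theta+C_0\gamma|\beta|$, where $C_0$ is large in terms of $\eps$ and $y_0$, and does not depend on $\gamma$. Define
$$W_k:=\Phi_k^{-1}\sum_jw_je^{\beta\lambda_j}.$$
The sum runs over all $j$ in cases (A) and (B). In case (C) it runs over those $j$ with $\lambda_j>0$, and we set $W_0=0$. The indices outside $J$ contribute at most $e^{\beta t_k-\gamma|\beta|}$ to the sum, and $|q|e^{-\gamma|\beta|}\le1$. Therefore, on $\mathcal G$,
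\begin{equation}\label{eq:step}
\Phi_{k+1}\le(1+qW_k)_+\Phi_k+2e^{\beta t_k}\qquad(0\le k<m).
\end{equation}

\medskip
{\it Iteration.} On the whole probability space, define $\Psi_0:=\Phi_0$ and
$$\Psi_{k+1}:=(1+qW_k)_+\Psi_k+2e^{\beta t_k}.$$
By \eqref{eq:step}, $\Phi_m\le\Psi_m$ on $\mathcal G$.

Condition on $v_1,\dots,v_k$. Then $W_k$ is a combination of the $w_j$ with nonnegative coefficients. These sum to $1$ in cases (A) and (B), and to at most $1$ in case (C), where $q>0$. So isotropy gives $q\,\E W_k\le q/N$. Lemma \ref{lem:fourth} and the Cauchy--Schwarz inequality give $\E W_k^2\le3\alpha/N$. Since $(1+t)_+\le1+t+t^2$ and $q^2\alpha=o(1)$, the conditional expectation of $(1+qW_k)_+$ is at most $e^{(q+1)/N}$.

We have $\Phi_0\le Ne^{\beta t_0}$, because $\beta t_0>0$ in cases (A) and (B). As $t_m=t_k+\theta(m-k)/N$, it follows that
$$\E\Psi_m\le\Phi_0e^{(q+1)m/N}+2\sum_{k<m}e^{\beta t_k+(q+1)(m-k-1)/N}\le CN\exp(\beta t_m+C_0y_0\gamma|\beta|).$$
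Choose $\gamma$ so that $C_0y_0\gamma\le\eps/2$. By Markov's inequality, $\Psi_m\le\exp(\beta t_m+\eps|\beta|)$ except with probability $CNe^{-\eps|\beta|/2}=N^{-\omega(1)}$. On $\mathcal G$, this bound implies $\smax(V)^2\le t_m+\eps$ in case (A), and $\smin(V)^2\ge t_m-\eps$ in cases (B) and (C). This proves \eqref{eq:outer}.

\medskip
{\it The opposite inequalities.} If $y\le\eps$, we use $\smin(V)\le1\le\smax(V)$, which holds because the columns are unit vectors. If $y\ge\eps$, let $\varphi$ be the distance to the complement of $(y_-,y_-+\eps)$, or to the complement of $(y_+-\eps,y_+)$. In either case $\int\varphi\,d\mu_y\ge c(\eps,y_0)>0$. On $\mathcal G$, taking $k=m$, we conclude that $A_m$ has an eigenvalue in each of these two intervals. The theorem follows by choosing $\eps$ small in terms of $\delta$. \qed

\section{Random tensors}\label{sec:tensor}

\subsection{Proof of Theorem \ref{thm:tensor1}}

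A normalized factor $x/\|x\|$ need not be exactly isotropic, and the errors accumulate over $d$ factors. We correct them by a linear change of variables. Such changes were introduced by Tyler \cite{Ty} and Forster \cite{Fo}; we need one that is very close to the identity.

\begin{lemma}\label{lem:position}
Let $x\in\R^n$ have independent entries with mean $0$, variance $1$ and sixth moment at most $K$, and let $n\ge n_0(K)$. There is a positive definite matrix $T$ with $\|T-I\|\le C/n$ and the following property. Conditioned on $x\ne0$, the vector $u=Tx/\|Tx\|$ is isotropic and satisfies $\E|w^*u|^6\le Cn^{-3}$ for all unit vectors $w\in\R^n$.
\end{lemma}

\begin{proof}
Put $Z:=\|x\|^2/n-1$. The lower tail bound for sums of independent nonnegative variables with bounded second moments gives $\P(Z<-1/2)\le e^{-cn}$. By Rosenthal's inequality, $\E|w^*x|^6\le C$ and $\E|Z|^3\le Cn^{-3/2}$. For a real symmetric matrix $H$ with trace $0$ and $\|H\|\le1/2$, define
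$$\Sigma(H):=n\,\E\Big(\frac{xx^*}{x^*(I+H)x}\ \Big|\ x\ne0\Big).$$

When $Z\ge-1/2$, we have $n/\|x\|^2=1-Z+O(Z^2)$. If $\xi_i$ are the entries of $x$, then
$$\E|w^*x|^2Z=\frac1n\sum_iw_i^2(\E\xi_i^4-1)=O(1/n).$$
H\"older's inequality gives $\E|w^*x|^2Z^2=O(1/n)$, and the event $Z<-1/2$ contributes $O(ne^{-cn})$. Hence $\|\Sigma(0)-I\|\le C_1/n$ for a constant $C_1$.

Since $H$ has trace $0$, we have $\E(x^*Hx)^2\le C\tr H^2\le Cn\|H\|^2$. Thus
$$|w^*(\Sigma(H)-\Sigma(0))w|\le\frac Cn\E\big(|w^*x|^2|x^*Hx|\big)+Cne^{-cn}\|H\|\le\frac{C\|H\|}{\sqrt n}.$$
So for large $n$ we have $\|\Sigma(H)-I\|\le2C_1/n$ on the convex set of symmetric $H$ with trace $0$ and $\|H\|\le10C_1/n$. The continuous map
$$H\longmapsto\frac{n\,\Sigma(H)^{-1}}{\tr\Sigma(H)^{-1}}-I$$
therefore sends this set into itself, and it has a fixed point $H$ by Brouwer's theorem.

At the fixed point, $(I+H)\Sigma(H)$ is a multiple of $I$. Its trace is $n$ by the definition of $\Sigma$, so it equals $I$. With $T:=(I+H)^{1/2}$ we get $n\E uu^*=T\Sigma(H)T=I$. Finally, $|w^*u|\le C|(Tw)^*x|/\sqrt n$ when $Z\ge-1/2$, and $|w^*u|\le1$ always. This gives the moment bound.
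\end{proof}

We now prove the theorem. There is nothing to show if some $X_i$ vanishes. So we condition on all $md$ factors being nonzero, which preserves their independence. Let $T_k$ be the matrix that Lemma \ref{lem:position} provides for $x_k$, and let $T:=T_1\otimes\dots\otimes T_d$. Then $\|T\|\|T^{-1}\|\le e^{Cd/n}$.

The vector $v:=TX/\|TX\|$ is a tensor product of independent isotropic unit vectors, so it is isotropic. Inner products of simple tensors factorize, and so for $n\ge n_0(K)$,
$$\E|v^*v'|^6\le(Cn^{-3})^d\le N^{-5/2}.$$
By \eqref{eq:criterion}, $v$ is incoherent for large $N$. Also $m^2p(v)\le\alpha^{-6}N^{-1/2}=O(N^{-1/3})$.

Let $V$ have columns $TX_i/\|TX_i\|$, and let $D:=\operatorname{diag}(\|TX_i\|)$. Then $M=T^{-1}VD$, and hence
$$\smin(M)\ge\frac{\smin(V)\min_i\|TX_i\|}{\|T\|}\ge e^{-Cd/n}\,\smin(V)\min_i\|X_i\| .$$
Theorem \ref{thm:BY} completes the proof. \qed

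\subsection{Proof of Theorem \ref{thm:tensor2}}

As $n\to\infty$, we have $e^{-Cd/n}=N^{-o(1)}$ uniformly in $d$. By Theorem \ref{thm:tensor1} and the union bound, parts (i) and (ii) follow once we show that
\begin{equation}\label{eq:short}
\P(\|X\|^2\le N^{1-\delta})=o(1/N).
\end{equation}

{\it Part} (i). Put $Y_k:=\max\{0,\log(n/\|x_k\|^2)\}$, and fix a large $q$. If $Y_k>t>0$, then at least half of the entries of $x_k$ have square less than $2e^{-t}$. The assumption gives $t_0=t_0(q,\xi)\ge e$ such that $\P(\xi^2<2e^{-t})\le t^{-2q}/4$ for $t\ge t_0$. Hence
$$\P(Y_k>t)\le2^n(t^{-2q}/4)^{n/2}=t^{-qn}\qquad(t\ge t_0).$$
For $t_0\le t\le n$, this is at most $e^{-qt}$. So $\E\exp(\frac q2\min\{Y_k,n\})\le C_q$, with $C_q$ independent of $n$. Therefore
$$\P(\|X\|^2\le N^{1-\delta})\le\P\Big(\sum_{k\le d}Y_k\ge\delta\log N\Big)\le dn^{-qn}+C_q^dN^{-q\delta/2}.$$
Since $d=O(n)$ and $C_q^d=N^{o(1)}$, a large enough $q$ gives \eqref{eq:short}.

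\medskip
{\it Part} (ii). By the inequality of arithmetic and geometric means, $(\|X\|^2/N)^{-an/2}$ is at most the product of $|\xi|^{-a}$ over all $nd$ entries. By Markov's inequality, the probability in \eqref{eq:short} is at most
$$\big(n^{-a\delta/2}\,\E|\xi|^{-a}\big)^{nd}.$$
For large $n$, this is at most $e^{-nd}=o(1/N)$, uniformly in $d$.

\medskip
{\it Part} (iii). The positive part of $\log|\xi|$ has all moments finite. So there is a positive integer $q$ such that $\P(|\xi|\le e^{-t})\ge t^{-q}$ for an unbounded set of $t$. For large $t$ in this set, put $n:=\lfloor\sqrt t\rfloor$ and $d:=4qn$. Then $\P(|\xi|\le e^{-n^2})\ge n^{-3q}$.

With probability at least $n^{-3qn}=N^{-3/4}$, all entries of $x_1$ are at most $e^{-n^2}$ in modulus. Independently, $\|x_2\otimes\dots\otimes x_d\|^2\le2n^{d-1}$ with probability at least $1/2$. Since $mN^{-3/4}\to\infty$, with high probability both events occur for some column. Then $\smin(M)^2\le2Ne^{-2n^2}=o(1)$, because $\log N=4qn\log n$. \qed

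\subsection{Proof of Theorem \ref{thm:sharp}}

All the vectors in question are isotropic unit vectors, so only $p(v)$ has to be estimated.

In (a) and (b), let $u,u'$ be independent copies of one factor. Then $\E|v^*v'|^q=(\E|u^*u'|^q)^d$. For $n$ above an absolute constant, $\E|u^*u'|^6\le Cn^{-3}\le n^{-5/2}$, which gives \eqref{eq:criterion}. For each of the finitely many remaining $n$, we have
$$\lim_{q\to\infty}\E|u^*u'|^q=\P(|u^*u'|=1).$$
The limit is $0$ in (b). In (a) it is $2^{1-n}$, which is less than $n^{-2}$ for $n\ge7$. So \eqref{eq:criterion} holds for suitable absolute constants $q$ and $c$.

In (c), $v^*v'$ has the law of $f(z):=N^{-1}\sum_S\prod_{i\in S}z_i$, where $z$ is uniform in $\{\pm1\}^n$. Note that $\E f^2=1/N$. Suppose first that $d\le5^{-6}n$. Then $N\ge(n/d)^d\ge5^{6d}$. Bonami's inequality $\|f\|_6\le5^{d/2}\|f\|_2$ for polynomials of degree at most $d$ gives $\E f^6\le N^{-5/2}$, and \eqref{eq:criterion} holds.

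Now suppose that $5^{-6}n<d\le n/2$, and put $\rho:=d/(n-d)\in[5^{-6},1]$. Let $j$ be the number of coordinates of $z$ that carry the minority sign. Pairing each of them with a coordinate of the opposite sign, we get for complex $t$ with $|t|=\rho$
$$\Big|\prod_{i=1}^n(1+tz_i)\Big|\le(1+\rho^2)^j(1+\rho)^{n-2j}\le e^{-cj}(1+\rho)^n .$$
The coefficient of $t^k$ in this product is the sum of the monomials of degree $k$. For $k\le d$, Cauchy's estimate bounds its modulus by
$$e^{-cj}\rho^{-d}(1+\rho)^n\le e^{-cj}(n+1)\binom nd,$$
since the term of degree $d$ is the largest one in the binomial expansion of $(1+\rho)^n$. Thus $|f(z)|\le(n+1)^2e^{-cj}$. As $\alpha\ge n^{-120}$, the event $|f(z)|>\alpha$ forces $j=O(\log n)$. Hence $p(v)\le2^{-n+O(\log^2n)}$. This is at most $\alpha^3N^{-2}$ if the constant $C$ in (c) is large enough. \qed

\subsection{Comparison to earlier results}

The first lower bounds on $\smin(M)$ were proved for small degree. Rudelson \cite{Ru} studied row products of a fixed number of random matrices. In smoothed models, Bhaskara, Charikar, Moitra and Vijayaraghavan \cite{BCMV} and Anari et al.\ \cite{Anari} obtained bounds that decay with $n$ and $d$. These papers allow factors with nonzero mean, which we do not.

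The closest result to Theorems \ref{thm:tensor1} and \ref{thm:tensor2} is that of Vershynin \cite{Ver}. Dai and Wang \cite{DW} recently obtained a version for sparse factors. Both proofs estimate the distance from a tensor to a fixed subspace. The example after Lemma \ref{lem:VW} shows that such an estimate, followed by a union bound over the columns, cannot reach degrees of order $n$. Our bound is also larger than the one in \cite{Ver} by a factor $n^{(1/2-o(1))d}$, and it needs only six moments. On the other hand, \cite{Ver} gives a stronger probability estimate for small $d$.

The Marchenko--Pastur law is known for several tensor models of growing degree; see \cite{BVZ,CYY}. It does not control the extreme singular values. For fixed degree, Ambainis, Harrow and Hastings \cite{AHH} found the limit of $\smax$ in the complex case of Theorem \ref{thm:sharp}(b). Kogan, Nandy and Huang \cite{KNH} found both edges for symmetric tensors of fixed degree.

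For symmetric $\pm1$ tensors, linear independence is closely related to Reed--Muller codes; see \cite{ASW}. Luh \cite{Luh} recently proved linear independence up to the exact dimension for fixed degree, and asked about conditioning and about growing degree at that threshold. Theorem \ref{thm:sharp}(c) treats both questions for $(1-\eps)N$ columns, but it does not reach $m=N$.

Finally, we compare Theorem \ref{thm:BY} with results on general independent columns. Chafa\"i and Tikhomirov \cite{CT} obtained Bai--Yin limits for sample covariance matrices under tail conditions on the projections onto all fixed subspaces. Their lower bound concerns the case $m>N$. Under moment assumptions on one-dimensional marginals, Tikhomirov \cite{Ti} obtained the Bai--Yin rate up to a constant factor. Pairwise incoherence is the hypothesis in Tropp's work on random subdictionaries \cite{Tr}, which allows on the order of $N/\log N$ columns. Theorem \ref{thm:BY} uses only isotropy and the law of $|v^*v'|$, and it gives both edges with the exact constants.

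\end{document}
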